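\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the completeness of Lekili's moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lekili's theorem says that four moves connect any two deformation equivalent broken
fibrations on a $4$--manifold. We give an elementary proof, which assumes only that the
fibrations are homotopic. The main point is to keep definite folds out of the homotopy.
We place all of them in one hypersurface and remove them at once, by lowering the maps
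along this hypersurface with a smoothed minimum. The proof uses no $(1,1)$--stability,
no handle cancellation and no two-parameter Cerf theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wrinkled fibrations}
Let $X$ be a closed oriented $4$--manifold and $\Sigma$ a closed oriented surface.
Consider the following local models, in oriented charts, for a smooth map $X\to\Sigma$:
\begin{align*}
(t,x,y,z)&\mapsto(t,\;x^2+y^2-z^2) &&\text{(indefinite fold)},\\
(t,x,y,z)&\mapsto(t,\;x^3-3tx+y^2-z^2) &&\text{(indefinite cusp)},\\
(u,v)&\mapsto u^2+v^2,\quad u,v\in\C &&\text{(Lefschetz point)}.
\end{align*}
A map with no other critical points is a \emph{wrinkled fibration}. It is
\emph{purely wrinkled} if it has no Lefschetz points, and it is a \emph{broken
fibration} if it has no cusps. Nothing is required of the set of critical values.
A \emph{deformation} is a one-parameter family of maps, all but finitely many of which
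are wrinkled fibrations. An \emph{isotopy} is a smooth family that stays in the class
of fibrations under discussion.

Broken fibrations come from near-symplectic geometry \cite{adk}. Perutz \cite{perutz}
used them to define Lagrangian matching invariants, which raised the question of how
two of them are related. Lekili \cite{lekili} introduced four moves for this purpose,
called birth, merging, flipping and wrinkling. We recall them in
Section~\ref{sec:moves}.

\begin{theorem}\label{main}\
\begin{enumerate}
\item[a)] Every homotopy between purely wrinkled fibrations $X\to\Sigma$ can be deformed,
keeping its ends fixed, into a finite sequence of birth, merging and flipping moves,
their inverses, and isotopies of purely wrinkled fibrations.
\item[b)] Homotopic wrinkled fibrations are connected by the four moves, their inverses,
and isotopies of wrinkled fibrations.
\item[c)] Homotopic broken fibrations are connected by the broken versions of the four
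moves, their inverses, and isotopies of broken fibrations.
\end{enumerate}
\end{theorem}

Deformations and small perturbations are homotopies. So this contains the main theorem
of \cite{lekili}, which is stated there as Theorems 1.3 and 4.1. The extension to
arbitrary homotopies is due to Williams \cite{williams} and to Gay and Kirby
\cite[Theorem 1.2 and Remark 1.5]{gk}. Our contribution is the proof.

\subsection{Earlier proofs}
A proof has to do two things. The first is to list the local models of a generic family
of maps. Lekili derives the list from Wassermann's theory of $(r,s)$--stable unfoldings
\cite{wassermann}. Behrens and Hayano \cite{bh} describe another route, through the
classification of map germs of codimension one. Appendix~\ref{app} gives a direct
derivation.

The second is to exclude the \emph{definite} models, in which $y^2-z^2$ is replaced by
$\pm(y^2+z^2)$. In \cite{lekili} the signs are fixed by the requirement that the maps be
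wrinkled fibrations. This needs an argument, because the exceptional maps of a
deformation are unrestricted, and the requirement can be lost when the family is made
generic. For example,
\[ (t,x,y,z)\mapsto\bigl(t,\;x^3+(s^2+t^2)x+y^2+z^2\bigr) \]
is a submersion for all $s\neq0$, but it acquires definite folds when $s^2$ is replaced
by $s^2-\epsilon$.

Saeki \cite{saeki,saeki2} showed how to remove definite folds from a single map to
$S^2$. For families, the available arguments are those of \cite{williams} and \cite{gk}.
Williams simplifies the surface of definite folds in stages, using a calculus of definite
moves. Gay and Kirby first treat maps to a square, by handle theory and two-parameter
Cerf theory, including the butterfly and the elliptic umbilic. They then pass to other
surfaces by a zig-zag argument. Section~\ref{sec:remove} replaces these arguments by one
construction, which treats all $\Sigma$ and all kinds of definite points together.

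\subsection{The idea of the proof}
We find a hypersurface $V\subset[0,1]\times X$, containing all definite points, near which
the maps have the form $(t,\,g+w^2)$. Here $t$ and $g$ are local functions on $V$ and $w$
is a normal coordinate. We can lower $g$ on $V$ without creating critical points off $V$,
and the term $w^2$ prevents maxima. So it remains to remove the minima of $g$ on a family
of surfaces. A minimum disappears if we lower $g$ along an arc leading to a lower point.
We do this along finitely many families of arcs and take a smoothed minimum of the
results, so their overlaps need no analysis. The arcs exist because purely wrinkled
fibrations lift paths.

Several ingredients are borrowed. Modifying a function on a submanifold, normal to which
it is quadratic, is the method of Laudenbach's cancellation lemmas \cite{laud1,laud2}.
Making many local choices at once, in place of one continuous choice, is familiar from
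parametrized surgery \cite{mw}. The vector field argument at the end of the appendix is
Arnold's \cite{arnold}. From singularity theory we quote only Whitney's theorem that
generic maps between surfaces have just folds and cusps \cite{gg}, and the three textbook
facts stated in the appendix.

\section{The moves}\label{sec:moves}

The first three moves are families of maps with parameter $s$, stationary outside a ball.
Such a family violates the definition of a wrinkled fibration at just one point and one
time. Near that point, in charts of $X$ and $\Sigma$ depending on $s$, it is given by one
of the following formulas.

\head{Move 1 (Birth):} $(t,x,y,z)\mapsto(t,\;x^3+3(t^2-s)x+y^2-z^2)$.

\head{Move 2 (Merging):} $(t,x,y,z)\mapsto(t,\;x^3+3(s-t^2)x+y^2-z^2)$.

\head{Move 3 (Flipping):} $(t,x,y,z)\mapsto(t,\;x^4-sx^2+tx+y^2-z^2)$.

\medskip
The remaining operations are easiest to see on maps $P(u)+v^2$, where $P\colon\C\to\C$ is
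smooth. The critical points of such a map are the pairs $(u,0)$ with $u$ critical for
$P$. If $P=(t,p(t,x))$ locally, the Morse lemma with parameters brings the map to the form
$(t,\,p(t,x)+y^2-z^2)$. Hence folds and cusps of $P$ give indefinite folds and cusps.

\head{Move 4 (Wrinkling):} Near a Lefschetz point, replace $u^2+v^2$ by
$u^2+s\,\mathrm{Re}\,u+v^2$ with $s>0$ small, and cut off the new term away from the
origin. Up to translations, the plane map here is $u^2+\frac s2\bar u$. Its critical set
is the circle $|u|=s/4$, which consists of folds and three cusps. So the move trades the
Lefschetz point for a circle with three cusps.

\head{Broken versions of the moves:} These are defined in \cite{lekili} by
\emph{smoothing} the cusps. One fixes a broken fibration $\R^4\to\R^2$, with one fold arc
and one Lefschetz point, which equals the cusp model outside a compact set. One then
inserts it in a chart at each cusp. The cusp model is weighted homogeneous, so the
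inserted piece can be rescaled to fit in any chart, and rescaling is an isotopy of broken
fibrations. The broken version of a move is obtained by smoothing all cusps before and
after the move.

For completeness we construct such a model. Let $P(t,x)=(t,x^3-3tx)$ and let $\Delta$ be a
small disc about $0$. Let $A$ be the part of $\Delta$ covered three times by $P$, with its
tip rounded off. Glue two copies of $A$ along the rounded curve. Join one of them
crosswise to a copy of $\Delta$, along a slit in $A$ from an interior point to
$\del\Delta$. The result is a disc mapping to $\Delta$ with one fold arc and one
orientation-preserving branch point. Near $\del\Delta$ it is isomorphic to the disc
$P^{-1}(\Delta)$, so we may substitute it for that disc and get a map $P'$. Let $\chi(v)$
be a fixed cutoff function equal to $1$ near $0$. If $\Delta$ is small enough, then
\[ P(u)+\chi(v)\bigl(P'(u)-P(u)\bigr)+v^2 \]
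has no critical points with $v\neq0$, and it is the required model.

\section{Generic families and the proof of the theorem}\label{sec:generic}

Put $I=[0,1]$. If $df$ has rank one at a point, the Hessian of $f$ there is a quadratic
form on $\ker df$ with values in the line $\operatorname{coker}df$. We call a critical
point \emph{definite} unless it has rank one and its Hessian takes both signs. This is a
closed condition on $2$--jets.

\begin{theorem}\label{models}
Let $f_s\colon X\to\Sigma$, $s\in I$, be a smooth family. After an arbitrarily small
perturbation, it has the form $(t,\;\varphi\pm y^2\pm z^2)$ near each critical point, in
$s$--dependent charts and for a local parameter $s$, where $\varphi$ is one of
\[ \pm x^2\ \ (\text{fold}),\qquad x^3+tx\ \ (\text{cusp}),\qquad x^3+(s\pm t^2)x,\qquad
x^4+sx^2+tx. \]
Being a regular, fold or cusp point of $f_s$ is an open condition on jets. Near a fold or
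cusp of $f_s$, every family has the first or second form. No perturbation is needed near a
closed subset of $I\times X$ consisting of regular, fold and cusp points.
\end{theorem}

We call such a family \emph{generic}. Theorem~\ref{models} is proved in
Appendix~\ref{app}, and the next theorem is proved in Section~\ref{sec:remove}.

\begin{theorem}\label{remove}
Every homotopy between purely wrinkled fibrations can be deformed, keeping its ends
fixed, into a smooth family without definite points.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
a) Apply Theorem~\ref{remove} and then Theorem~\ref{models}, keeping the ends fixed. A
small perturbation creates no definite points. So all folds and cusps are indefinite, and
the other models have quadratic part $y^2-z^2$. Up to rescaling and reversing $s$, these
are the models of Moves 1--3. Each indefinite model has symmetries reversing the
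orientation of the source or of the target, so the charts can be taken oriented.

The models show that the points where Moves 1--3 occur are isolated, hence finite in
number. Suppose that those at time $s_0$ are $x_1,\dots,x_m$. Choose cutoff functions
$\chi_j$, equal to $1$ near $x_j$ and supported in disjoint balls, and put
$\chi_0=1-\sum_{j\geq1}\chi_j$. Consider the maps
\[ x\mapsto f_{s_0-\delta+2\delta\sum\tau_j\chi_j(x)}(x),\qquad \tau\in[0,1]^{m+1}. \]
For small $\delta$ they are close to $f_{s_0}$, so they are purely wrinkled away from the
$x_j$. Our family runs along the diagonal of this cube. Replace the diagonal by a path
that increases one $\tau_j$ at a time. This gives an isotopy and $m$ separate moves.

b) Wrinkle all Lefschetz points of both fibrations and apply a).

c) Take the sequence given by b) and smooth the cusps throughout. The two ends have no
cusps and do not change. By Theorem~\ref{models}, a chart at a cusp can be carried along
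an isotopy. So the isotopies become isotopies of broken fibrations, and the moves become
their broken versions.
\end{proof}

\section{Removing the definite points}\label{sec:remove}

We now prove Theorem~\ref{remove}. We may assume that $X$ is connected and that the
homotopy $f_s$ is smooth.

\subsection{Lifting paths}

\begin{definition}
A \emph{reservoir} for $f\colon X\to\Sigma$ is a compact set $R$ of regular points, with a
base point $x_0\in R$, such that every smooth path in $\Sigma$ starting at $f(x_0)$ has,
after pauses are inserted, a continuous lift to $R$ starting at $x_0$.
\end{definition}

\begin{lemma}\label{reservoir}
Let $f$ be purely wrinkled, and let $K$ be a compact set of regular points that meets each
fibre in a finite set. Then $f$ has a reservoir disjoint from $K$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of regular points outside $K$. Call a path \emph{vertical} if it
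lies in $\Omega$ and in one fibre. Every point of $X$ has a neighborhood whose points in
$\Omega$ are joined by vertical paths to a fixed compact subset of $\Omega$. Indeed, near
a critical point $f=(t,\,\varphi(t,x)+y^2-z^2)$. We keep $t$, $x$ and $y^2-z^2$ fixed, and
increase $y^2+z^2$ to a small fixed value. Near a regular point, $f$ is a projection
$\Delta\times D\to\Delta$ of a product of discs. If $\Delta$ is small, some section
$\Delta\times\{v\}$ misses $K$. We can reach it because a disc with finitely many
punctures is connected.

Since $X$ is compact, there is a compact $C\subset\Omega$ whose interior is reached by a
vertical path from every point of $\Omega$. Let $C'\subset\Omega$ be a compact
neighborhood of $C$. As $f$ is a submersion on $\Omega$, a vertical path can be moved to
start at any nearby point. So the paths from the points of $C'$ can all be chosen in one
compact set $R\subset\Omega$. Finally, there is a $\delta>0$ such that for $x\in C$, every
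path of length at most $\delta$ starting at $f(x)$ lifts to a path in $C'$ starting at
$x$. Take $x_0\in C$, and alternate such lifts with vertical returns to $C$.
\end{proof}

Let $K$ be the $2$--skeleton of a smooth triangulation of $X$. After a small isotopy it
misses the critical curves of $f_0$ and $f_1$. Moving a triangle then varies the
restriction of $f_i$ to it arbitrarily. By Whitney's theorem we may assume that these
restrictions have only folds and cusps, and therefore finite fibres.
Lemma~\ref{reservoir} gives reservoirs $R_0$ and $R_1$ for $f_0$ and $f_1$ in
$X\setminus K$.

A compact subset of $X\setminus K$ can be isotoped into any neighborhood of the dual
$1$--skeleton, and this graph can be displaced from itself. Hence an ambient isotopy moves
$R_0$ off $R_1$. Composing $f_0$ with diffeomorphisms creates no definite points, so we
may assume that $R_0\cap R_1=\emptyset$.

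Choose a smooth $\rho\colon I\times X\to I$ which is $0$ near
$(\{0\}\times X)\cup([0,\frac23]\times R_0)$ and is $1$ near
$(\{1\}\times X)\cup([\frac13,1]\times R_1)$. Replace $f_s(x)$ by $f_{\rho(s,x)}(x)$, which
is homotopic to it with fixed ends. Then make the family generic, without changing it near
those two sets. From now on, \emph{the family is generic and every $f_s$ has a reservoir}.

\subsection{A hypersurface through the definite points}
Put $F(s,x)=(s,f_s(x))$. Let $Z\subset I\times X$ be the set of critical points, and let
$B\subset(0,1)\times X$ be the compact set of definite points. The models show the
following. The set $Z$ is a surface on which $F$ has finite fibres, and it meets each slice
$\{s\}\times X$ in finitely many curves and points. The Hessian has rank $2$ along a curve
in $Z$ and rank $3$ elsewhere.

At a point of $B$ the Hessian is semidefinite and nonzero. Its values therefore single out
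one side of the line $\operatorname{im}df_s$ in $T\Sigma$. We call the vectors on that side
\emph{uphill}.

\begin{lemma}\label{uphill}
Some neighborhood $N$ of $B$ has an open cover $\{N_i\}$, with vector fields $e_i$ tangent
to $\Sigma$ and defined near $F(N_i)$ in $I\times\Sigma$, such that $e_i$ is uphill at the
points of $B\cap N_i$, and $e_i=e_j$ near $F(q)$ whenever $q\in N_i\cap N_j$.
\end{lemma}

\begin{proof}
Let $b\in F(B)$. Choose disjoint open neighborhoods $M_p$ of the finitely many points
$p\in B\cap F^{-1}(b)$, and vector fields $e_p$ that are uphill on $B\cap M_p$. Choose a
neighborhood $O_b$ of $b$ with $B\cap F^{-1}(O_b)\subset\bigcup M_p$. Take finitely many
functions $\chi_b\geq0$, compactly supported in the $O_b$, whose sum is positive on $F(B)$.
If $q$ is close enough to $B$ and $F(q)\in\operatorname{supp}\chi_b$, then $q$ lies in
$M_p$ for exactly one point $p=p(b,q)$ over $b$. Assign to a small neighborhood of $q$ the
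vector field $\sum\chi_b\,e_{p(b,q)}$, summed over these $b$. For $q'$ near $q$, this has
the same germ at $F(q')$ as the sum formed for $q'$.
\end{proof}

We write $e$ for any of the $e_i$. Choose local coordinates $(s,t,g)$ on $I\times\Sigma$
with $e=\del_g$, and pull them back by $F$. Since $e$ is transverse to
$\operatorname{im}df_s$ on $B$, we can shrink $N$ so that $(s,t)$ is a submersion. Two
choices are related by $t'=t'(s,t)$ and $g'=g+c(s,t)$. So the level sets of $(s,t)$ form a
foliation of $N$ by $3$--dimensional \emph{leaves}, and the derivatives of $g$ along the
leaves are well defined. From now on, critical points and Hessians of functions are taken
along leaves. Thus $Z\cap N=\{dg=0\}$, and $\Hess g\geq0$ on $B$.

Let $\zeta$ be a generic vector field tangent to the leaves. It does not vanish on the
surface $Z$. It also avoids the kernel of the Hessian, since lying in the kernel imposes two
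conditions along a curve. So $\zeta(\zeta g)>0$ on $B$, and
\[ V_0=\{\zeta g=0,\ \zeta(\zeta g)>0\} \]
is a hypersurface containing $B$. It is transverse to $\zeta$, so the leaves cut it in
surfaces. It contains all points of $Z$ near $B$, and every critical point of $g|V_0$ lies
in $Z$.

\subsection{Extending the hypersurface to lower points}

\begin{lemma}\label{tube}
For each $p\in B$ there is an embedded box $U=J\times D\times[0,1]\subset(0,1)\times X$,
with coordinates $(s,t)$ in a rectangle $J$, $v$ in a disc $D$, and $z\in[0,1]$, as follows.
Near $U$ we have $f_s=\iota_s(t,g)$, where $g$ is a function and
$\iota_s\colon(-\delta,\delta)\times\R\to\Sigma$ is a smooth family of immersions. Moreover:
\begin{enumerate}
\item[(i)] The base $\{z=0\}$ is a neighborhood of $p$ in $V_0$. Near the values that
$(s,t,g)$ takes on the base, $\iota_s$ carries $\del_g$ to $e$.
\item[(ii)] The points with $z>0$ are regular, and those with small $z>0$ are not in $V_0$.
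\item[(iii)] On each segment $\{(s,t,v)\}\times[0,1]$, the derivative $\del_zg$ has
finitely many zeros.
\item[(iv)] The values of $g$ on $\{z=1\}$ are smaller than all its values on the base.
\end{enumerate}
\end{lemma}

We call $U$ a \emph{tube}.

\begin{proof}
Let $s_0$ be the time of $p$, put $f=f_{s_0}$, and take coordinates as above with $t=g=0$
at $p$. Start a path at $p$ along $\zeta$. It leaves $V_0$ transversely, $g$ grows
quadratically along it, and its image follows the flow line of $e$. The regular set of $f$
is connected, so we can continue the path through regular points to the base point $x_0$ of
a reservoir. By general position its image in $\Sigma$ is immersed after the initial point.
Extend this image to a periodic immersed curve $c\colon\R\to\Sigma$, such that $c(g)$ is
the flow line of $e$ for $g$ near $0$, and $c(L)=f(x_0)$ at the end of the path. Now use the
reservoir to continue the path over $c$, traversed backwards from $c(L)$ to $c(-1)$.

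Apart from its initial point, we have a path in the $3$--manifold
\[ Y=\{(x,g):\ x\text{ is a regular point of }f,\ f(x)=c(g)\}, \]
ending at $g=-1$. The projection $Y\to X$ is an immersion, and $g$ is a submersion on $Y$.
By general position, keeping an initial segment fixed, we make the path smooth and embedded
in $X$, with $g$ a Morse function on it.

Thicken $c$ to immersions $\iota_s$, for $s$ near $s_0$, which invert our coordinates
$(t,g)$ near $g=0$. Their local inverses define functions $t$ and $g$ near the path, with
$f_s=\iota_s(t,g)$. The map $(s,t)$ is a submersion there, and the path lies in one of its
level sets. So a thin neighborhood of the path, cut off at $V_0$, is a box with the stated
properties. For (ii), recall that $Z$ lies in $V_0$ near $p$.
\end{proof}

Choose tubes $U_1,\dots,U_n$ and write $B=\bigcup B_i$, with $B_i$ compact and in the
interior of the base of $U_i$. By (ii), we can shrink $V_0$ about $B$ so that it lies in the
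union of these interiors and meets each tube only in its base. By (i) and compactness, there
is an $\eta>0$ with the following property. At a point lying in several bases, and for
$|r|<\eta$, the point $\iota_s(t,g+r)$ does not depend on the tube, since it is obtained by
flowing along $e$.

For $p\in B_i$, let $D_p$ be a closed disc about $p$ in the $v$--coordinates of the base of
$U_i$. We use a fixed radius, so small that
\begin{equation}\label{osc}
D_p\subset V_0\qquad\text{and}\qquad |g-g(p)|<\eta/2\ \text{ on }D_p.
\end{equation}
A \emph{strip} in a tube is a set $J'\times\{v\}\times[0,1]$ of regular points, where $J'$
is a closed rectangle and the \emph{foot} $J'\times\{v\}\times\{0\}$ lies in $V_0$ and in
the interior of the base.

\begin{lemma}\label{strips}
There are finitely many pairwise disjoint strips such that, for each $i$ and each
$p\in B_i$, the interior of $D_p$ meets the foot of a strip in $U_i$.
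\end{lemma}

\begin{proof}
Suppose that the strips in $U_1,\dots,U_{i-1}$ have been chosen. Let $p\in B_i$ have
parameters $(s,t)$. The earlier strips meet $\{s\}\times X$ in surfaces, and by (iii), $f_s$
is a local diffeomorphism at almost every point of these surfaces. On the other hand, $f_s$
maps the leaf $\{(s,t)\}\times D\times[0,1]$ of $U_i$ into a curve. So this leaf meets the
surfaces in a set of area zero, whose projection to $D$ is a null set. The critical points
in the leaf also project to a null set.

Hence some segment $\{(s,t,v)\}\times[0,1]$ starts in the interior of $D_p$ and misses both
$Z$ and the earlier strips. Widen it to a strip in the $(s,t)$--directions. This strip
serves all points of $B_i$ near $p$, so finitely many strips serve $B_i$. Move their values
of $v$ slightly to make them distinct. Then they are disjoint from each other as well.
\end{proof}

Choose open neighborhoods $O_k\subset V_0$ of the feet, with compact closures, such that the
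sets $\overline O_k\times[0,1]$ are still disjoint and regular. Replace each $O_k$ by the
graph $z=\beta_k$ of a compactly supported function $\beta_k\colon O_k\to[0,1)$. We call
these graphs \emph{fingers}. By (iv), we can take $\beta_k$ so close to $1$ on the foot that
$g$ is smaller there than anywhere on the base of the tube. The result is an embedded
hypersurface $V'\supset B$. Near a finger we use the functions $t$ and $g$ of its tube. By
(i), this extends the foliation and the form $dg$ to a neighborhood of $V'$.

Let $T$ be the set of critical points of $g|V'$ on the fingers. Where $\beta_k=0$, the
finger is tangent to $V_0$ at a point outside $Z$, so there is no such critical point. Thus
$T$ is compact and $\beta_k>0$ on it. Also $\del_zg\neq0$ on $T$, since the fingers miss
$Z$. Varying the $\beta_k$ therefore varies $g|V'$ arbitrarily near $T$. A generic
two-parameter family of functions on a surface has only isolated critical points: by the
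count in the appendix, they have the form $\pm x^{m}\pm y^2$ with $m\leq4$. So we may assume
that $T$ is discrete in each leaf. We put
\[ V=V'\setminus T. \]

For $q\in V$ define
\[ \Phi(q,r)=\iota_s\bigl(t(q),\,g(q)+r\bigr). \]
If $q$ is on a finger, we use the tube of that finger and allow all $r\in\R$. Otherwise we
use any base containing $q$ and require $|r|<\eta$. By the choice of $\eta$, the map $\Phi$
is well defined and smooth on an open subset of $V\times\R$. For fixed $s$ it is a submersion
to $\Sigma$.

\begin{lemma}\label{collar}
The hypersurface $V$ has a tubular neighborhood, with coordinates $(q,w)$ preserving $s$, in
which $f_s(q,w)=\Phi(q,w^2)$.
\end{lemma}

\begin{proof}
The coorientation of $V_0$ by $\zeta$ induces one of $V$. We want a vector field $\zeta'$,
tangent to the leaves and positively transverse to $V$, such that $\zeta'g$ vanishes on $V$
and has positive derivative across $V$. Away from the supports of the $\beta_k$, take
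$\zeta$. On the fingers $g|V$ has no critical points. So there are local coordinates
$(s,t,x,y,w)$ with $V=\{w=0\}$ and $x=g-w^2$, and we take $\pm\del_w$. The conditions are
preserved when we patch with a partition of unity. Along the flow of $\zeta'$ from $q\in V$,
the functions $s$ and $t$ are constant, and $g=g(q)+w^2h(q,w)$ with $h>0$. Replace $w$ by
$w\sqrt h$.
\end{proof}

\subsection{Lowering the maps}
Call a critical point of a function on $V$ a \emph{pit} if its Hessian is positive
semidefinite. By Lemma~\ref{collar}, the pits of $g|V$ are exactly the points of $B$.

\begin{lemma}\label{lower}
There is a smooth, compactly supported function $a\leq0$ on $V$, with $a>-\eta$ off the
fingers, such that $g+a$ has no pits.
\end{lemma}

\begin{proof}
We first construct, for each $p\in B$, a smooth function $a_p$ on $V$ such that:
\begin{itemize}
\item $a_p(p)<0$, and $a_p>-\eta$ off the fingers;
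\item the set $\{a_p\leq0\}$ is compact and contains no critical point of $g+a_p$.
\end{itemize}
Let $p\in B_i$. The part of $V'$ over $D_p$ is a disc in a leaf. Near it we have a
single-valued branch of $g$: take the function $g$ of the base of $U_i$, and on each finger
add the change of $g$ between $z=0$ and $z=\beta_k$. By Lemma~\ref{strips}, the disc contains
a point where $g<g(p)$. It meets $T$ in a finite set. So it contains an embedded arc
$\alpha\colon[-1,1]\to V$ with $\alpha(0)=p$ and $g(\alpha(1))<g(p)$.

Take coordinates $(s,t,x,y)$, centered at $p$, on a thin box in $V$ about $\alpha$, with $x$
the parameter of the arc. By \eqref{osc} we may assume that $g<g(p)+\eta/2$ on the part of
the box off the fingers. Choose a function $\ell(x)$ with $\ell'<0$ and
\[ \ell(-1)>g(\alpha(-1)),\qquad \ell(0)<g(p),\qquad
\ell(1)>\max\{g(\alpha(1)),\ g(p)-\eta/2\}. \]
For large $M$, the function
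\[ a_p=\ell(x)+M(s^2+t^2+y^2)-g \]
is positive near the boundary of the box. Modify it there and extend it to be positive on
the rest of $V$. It has the required properties, because $\del_x(g+a_p)=\ell'\neq0$ where
$a_p\leq0$.

Choose finitely many of these functions, $a_1,\dots,a_m$, such that the sets $\{a_j<0\}$
cover $B$. Let $\chi$ be a compactly supported cutoff function equal to $1$ near
$A=\bigcup\{a_j\leq0\}$. Put
\begin{equation}\label{softmin}
a=-\frac{\chi}{\lambda}\,\log\Bigl(1+\sum_{j=1}^m \exp(-\lambda a_j)\Bigr).
\end{equation}
As $\lambda\to\infty$, this converges uniformly to $\min(0,a_1,\dots,a_m)$. So $a>-\eta$ off
the fingers when $\lambda$ is large.

Suppose that $g+a$ has a pit $q_\lambda$ for a sequence $\lambda\to\infty$. These pits lie in
$\operatorname{supp}\chi$, so we may assume that $q_\lambda\to q$. If $q\notin A$, then
$a\to0$ in $C^2$ near $q$, and $q$ is a pit of $g$. This is impossible, since $B\subset A$.
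So $\chi=1$ near $q$.

Put $a_0=0$ and $h_j=g+a_j$, and let
$\mu_j=\exp(-\lambda a_j)/\sum_{k=0}^m\exp(-\lambda a_k)$. Differentiating
\eqref{softmin}, we find that at $q_\lambda$
\begin{equation}\label{pit}
\sum_{j=0}^m\mu_j\,dh_j=0,\qquad\qquad
\sum_{j=0}^m\mu_j\Hess h_j\ \geq\ \lambda\sum_{j=0}^m\mu_j\,dh_j\otimes dh_j .
\end{equation}
The left side of the inequality is bounded, so $\mu_j|dh_j|^2\to0$. For each $j\geq1$, either
$dh_j(q)\neq0$ or $a_j(q)>0$. In both cases $\mu_j\to0$. Hence $\mu_0\to1$, and \eqref{pit}
shows that $q$ is a pit of $g$. Then $q\in B$, so $a_j(q)<0$ for some $j$. This forces
$\mu_0\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{remove}]
Choose $0<\epsilon<\sqrt\eta$ so that the coordinates of Lemma~\ref{collar} are defined for
$|w|\leq\epsilon$ near $\operatorname{supp}a$. Let $\psi(w)$ be a cutoff function supported
in $(-\epsilon,\epsilon)$, equal to $1$ near $0$, and with $w\psi'(w)\leq0$. Deform the
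family by
\[ f^\tau_s(q,w)=\Phi\bigl(q,\;w^2+\tau\,a(q)\psi(w)\bigr),\qquad 0\leq\tau\leq1, \]
leaving it unchanged elsewhere. This deformation has compact support in $(0,1)\times X$.

Since $a\leq0$, the derivative $2w+a\psi'(w)$ vanishes only at $w=0$. As $\Phi$ is a
submersion for fixed $s$, the critical points of $f^1_s$ in the tubular neighborhood all lie
on $V$. Near $V$ the map has the form $(t,\;g+a+w^2)$. At a critical point, the Hessian is
positive on $\del_w$. It is negative on some vector tangent to $V$, because $g+a$ has no
pits. Outside the tubular neighborhood nothing has changed, and there were no definite points
there. So the family $f^1_s$ has no definite points.
\end{proof}

\section{A summary and a further question}

The fibrations at the two ends are used only to supply reservoirs. The reservoirs let us
extend a hypersurface through the definite points until it reaches lower points, and formula
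\eqref{softmin} then removes all definite points. The topology of the definite locus and the
crossings of its image play no role.

Gay and Kirby \cite{gk} prove more than Theorem~\ref{main}. They allow boundaries and higher
dimensions, and they can keep the fibres connected throughout the homotopy. Our construction
does not control the number of components of the fibres. It would be interesting to know
whether it can be refined to do so.

\appendix
\section{The local models of a generic family}\label{app}

We use three classical facts, for which see \cite{brocker,gg}.
\begin{enumerate}
\item \emph{Thom's transversality theorem.} A map can be perturbed so that its jets avoid
countably many given submanifolds of a jet space, if their codimensions exceed the dimension
of the source. It can be kept fixed near a closed set on a neighborhood of which they are
already avoided.
\item \emph{The Morse lemma with parameters.} Suppose that $g(0,\cdot)$ has a nondegenerate
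critical point at $0$. Then a $u$--dependent change of the coordinates $w$ gives
$g(u,w)=\varphi(u)+\sum\pm w_i^2$ near $0$.
\item \emph{Versality for $x^k$.} Suppose that $\varphi(0,x)$ vanishes to order exactly
$k\geq2$ at $x=0$. Then a $u$--dependent change of the coordinate $x$ gives
$\varphi(u,x)=\pm x^k+\sum_{i\leq k-2}c_i(u)x^i$ near $0$, where $c_i(0)=0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{models}]
Since $\dim(I\times X)=5$, we can avoid jet conditions of codimension at least $6$. We do so
in countably many coordinate systems at once, enough for the following discussion to apply at
every point.

The condition $df_s=0$ has codimension $8$. So near a critical point $f_s=(t,g(s,t,x,y,z))$,
and being critical imposes $3$ conditions. If the Hessian in $(x,y,z)$ has rank $3$, then (2)
gives the fold model. Rank at most $1$ imposes $3$ more conditions and does not occur. If the
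rank is $2$, then (2) gives
\[ g=\varphi(s,t,x)+Q,\qquad Q=\pm y^2\pm z^2, \]
with $\varphi_x=\varphi_{xx}=0$ at the origin. This makes $4$ conditions so far. The
remaining Taylor coefficients of $\varphi$ are independent functions of the jet, since adding
a function of $(s,t,x)$ to $g$ adds it to $\varphi$. At most one further condition can hold.
So we are in one of the following cases at the origin:
\begin{enumerate}
\item[(A)] $\varphi_{xxx}\neq0$ and $\varphi_{xt}\neq0$;
\item[(B)] $\varphi_{xt}=0$, while $\varphi_{xxx}$, $\varphi_{xs}$ and
$\varphi_{xxx}\varphi_{xtt}-\varphi_{xxt}^2$ are nonzero;
\item[(C)] $\varphi_{xxx}=0$, while $\varphi_{xxxx}$, $\varphi_{xt}$ and
$\varphi_{xs}\varphi_{xxt}-\varphi_{xt}\varphi_{xxs}$ are nonzero.
\end{enumerate}
These cases are preserved by $(s,t)$--dependent changes of $x$, which multiply $\varphi_x$ by
a nonvanishing function. Apply (3), and absorb the constant term and the leading sign in the
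second coordinate of the target.

In cases (A) and (B) we get $\varphi=x^3+a(s,t)x$. In case (A), $a_t\neq0$. Taking $a$ as the
new coordinate $t$, in both source and target, gives the cusp model. Conversely, a cusp
satisfies (A). Thus regular, fold and cusp points are described by an open condition on the
jet of $f_s$ alone, and their models required no perturbation. This proves the last three
assertions of the theorem.

In case (B), $a_t=0$, $a_{tt}\neq0$ and $a_s\neq0$. By (2), an $s$--dependent change of $t$
gives $a=a_0(s)\pm t^2$ with $a_0'(0)\neq0$. We take $a_0$ as the new parameter $s$.

In case (C) we get $\varphi=x^4+ax^2+bx$, where $(a,b)$ are coordinates on the
$(s,t)$--plane and $b_t\neq0$. So the map $(s,f_s)$ becomes
\[ (a,b,x,y,z)\mapsto(a,b,c),\qquad c=x^4+ax^2+bx+Q, \]
and the parameter is a function $s=\sigma(a,b)$ with $\sigma_a\neq0$. Reversing $s$ if
necessary, assume that $\sigma_a>0$. It remains to change coordinates so that $s=a$, while
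keeping this form of the map. Put $E=y\del_y+z\del_z$ and
\begin{align*}
\xi_0&=x\,\del_x+2E+2a\,\del_a+3b\,\del_b,\\
\xi_1&=(x^2+\tfrac12a)\,\del_x+2xE+3b\,\del_a-(4c+a^2)\,\del_b,\\
\xi_2&=(x^3+\tfrac12ax+\tfrac34b)\,\del_x+2x^2E-(4c+a^2)\,\del_a-2ab\,\del_b .
\end{align*}
Expanding gives $\xi_0c=4c$, $\xi_1c=\frac12ab$ and $\xi_2c=\frac34b^2$. So these vector
fields descend to $(a,b,c)$--space. They vanish at the origin.

For $0\leq\tau\leq1$ let $\sigma_\tau=(1-\tau)a+\tau\sigma$. Its linear part is
$\alpha a+\beta b$ with $\alpha>0$. The functions $\xi_i\sigma_\tau$ of $(a,b,c)$ have linear
parts
\[ 2\alpha a+3\beta b,\qquad 3\alpha b-4\beta c,\qquad -4\alpha c, \]
so they are local coordinates. Hence $a-\sigma=\sum u_i\,\xi_i\sigma_\tau$ for some smooth
functions $u_i(\tau,a,b,c)$. The flow $\Psi_\tau$ of $\sum u_i\xi_i$ is defined near the
origin for $0\leq\tau\leq1$. It covers a flow on $(a,b,c)$--space, and it satisfies
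$\frac{d}{d\tau}(\sigma_\tau\circ\Psi_\tau)=0$. Therefore $\sigma\circ\Psi_1=a$. In the new
coordinates $s=a$, and putting $t=b$ gives $\varphi=x^4+sx^2+tx$.
\end{proof}

\end{document}
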